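\documentclass[11pt,a4paper]{article}
\usepackage[body={154mm,229mm},top=34mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}

\begin{document}
\title{Exact Excessive Backlog Probabilities of Tandem Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the constrained random walk on $\Z_+^d$ formed by the lengths of $d$ exponential queues in tandem, and let $p_n(x)$ be the probability that, starting from $x$, the total backlog reaches $n$ before the system empties. Sezer approximated $p_n$ by a hitting probability of a limit walk, and proved that the relative error decays exponentially for suitable initial points at distance of order $n$ from the origin. We compute $p_n(x)$ exactly, for all $d$, $n$, $x$ and all rates. For $d=2$ we show that $1-p_n$ is a superposition, with positive weights, of $\lceil n/2\rceil$ explicit harmonic functions of the limit walk. For general $d$ we express $p_n$ through contour integrals given by a reflection principle. For stable networks and large $n$ we resum this formula into a convergent expansion. Its $K$th truncation has a number of terms independent of $n$ and relative error at most $e^{-\gamma n(K-K_0)}$, uniformly over all nonzero initial points. Thus every exponential order of accuracy is attained. The service rates need not be distinct.

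\medskip\noindent
{\bf MSC classes:} 60G50, 60K25, 60J45.
{\bf Keywords:} constrained random walks, buffer overflow, tandem queues, harmonic functions, Bethe ansatz.
\end{abstract}

\section{Introduction and definitions}\label{s:intro}
Fix positive numbers $\lambda=\mu_0,\mu_1,\dots,\mu_d$ with sum $1$. The walk $X$ on $\Z_+^d$ attempts the step $e_1$ with probability $\lambda$, the step $e_{i+1}-e_i$ with probability $\mu_i$ for $1\le i<d$, and the step $-e_d$ with probability $\mu_d$. A step that would leave $\Z_+^d$ is suppressed. Put $\rho_i=\lambda/\mu_i$ and $\rho=\max_{i\ge1}\rho_i$, and call $X$ \emph{stable} if $\rho<1$. Define
\[
A_n=\{x\in\Z_+^d: x(1)+\dots+x(d)\le n\},\qquad \partial A_n=A_n\setminus A_{n-1},\qquad n\ge1.
\]
Let $\tau_n$ and $\tau_0$ be the hitting times of $\partial A_n$ and of the origin. We study
\[
p_n(x)=\Pb_x(\tau_n<\tau_0),\qquad x\in A_n,
\]
the probability that a shared buffer of size $n$ fills during the current busy period.

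Let $G_n(x)$ be the expected number of visits to $0$ before $\tau_n$. The strong Markov property gives
\begin{equation}\label{e:ratio}
p_n(x)=1-G_n(x)/G_n(0).
\end{equation}
Write $Lf(x)=\mathbb E_x[f(X_1)]-f(x)$. Since $\tau_n<\infty$ almost surely, $G_n$ is the unique solution of
\begin{equation}\label{e:linear}
Lf=-1_{\{0\}}\ \text{ on }A_{n-1},\qquad f=0\ \text{ on }\partial A_n .
\end{equation}

Suppose that $d=2$, $X$ is stable and $\mu_1\ne\mu_2$. Sezer \cite{S18} passes to the coordinates $y=T_n(x)=(n-x(1),x(2))$ and drops the constraint on the first queue. The resulting limit walk $Y$ reaches the exit boundary with probability
\[
W^*(y)=\rho_2^{y(1)-y(2)}+\frac{\mu_2-\lambda}{\mu_2-\mu_1}
\left(\rho_1^{y(1)-y(2)}-\rho_2^{y(1)-y(2)}\right)\rho_1^{y(2)}.
\]
His main result (Proposition 4.1 of the arXiv version) states that $W^*(T_n(x_n))$ approximates $p_n(x_n)$ with exponentially decaying relative error, for $x_n=\lfloor nx\rfloor$ with $x(1)>0$ and $x(1)+x(2)<1$. The extension to $d$ queues in \cite{S25} bounds the relative error on an explicit region by $\rho^{n(1-g(x/n)-\epsilon)}$, where $g\ge0$. That bound is never smaller than $\rho^n$, and it gives no decay when $x/n\to0$.

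We remove the error altogether, and we also obtain approximations of arbitrary exponential accuracy. Throughout, $\Pi=\mu_0\mu_1\cdots\mu_d$.

\paragraph{Two queues.}
Define polynomials in $\xi$ by $h_k=0$ for $k<0$, $h_0=1$, and
\[
h_k=h_{k-1}-\xi h_{k-2}+\Pi h_{k-3}\ \ (k\ge1),\qquad
g_k=h_k-\mu_2h_{k-1},\qquad H_k=g_k-\mu_1g_{k-1}.
\]
For $y(1)\ge y(2)\ge0$ and $a=y(1)-y(2)$ set
\begin{equation}\label{d:F}
F(y,\xi)=\frac{g_{y(1)-1}\,h_{a-1}-g_{y(1)}\,h_{a-2}}{(\mu_1\mu_2)^{a}\,\mu_1^{y(2)}} .
\end{equation}

\begin{theorem}\label{t:two}
Let $d=2$, $n\ge1$ and $r=\lceil n/2\rceil$. Let $R=H_{2r}$, and let $\widetilde R$ be the other member of the pair $H_n,H_{n+1}$. Then $R$ has $r$ simple real zeros $\xi_1<\dots<\xi_r$, and none of them is a zero of $\widetilde R$. With $\omega_j=1/|R'(\xi_j)\widetilde R(\xi_j)|$,
\[
p_n(x)=1-\frac{\sum_{j=1}^r\omega_jF(T_n(x),\xi_j)}{\sum_{j=1}^r\omega_jF(T_n(0),\xi_j)},\qquad x\in A_n .
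\]
\end{theorem}

Neither stability nor $\mu_1\neq\mu_2$ is assumed. The function $1-W^*$ is a multiple of one member of the family $F(\cdot,\xi)$; see Remark \ref{r:W}.

\paragraph{Any number of queues.}
Indices $i,j$ run over $0,\dots,d$, and $N=d+1$. Set $z_i=x(i+1)+\dots+x(d)$, so that $z_d=0$, and
\[
\psi_i(w)=\prod_{l=1}^i(w-\mu_l),\quad Q=\psi_d,\quad q(w)=w^nQ(w),\quad
\Delta(w_0,\dots,w_d)=\prod_{i<j}(w_j-w_i).
\]
For $k\in\Z^N$ let $k^\pm=\sum_i\max(\pm k_i,0)$, and let $\Lambda=\{k\in\Z^N:k^+=k^-\}$. For $k\in\Lambda$ let $i_*$ be the first index at which $k_i$ is largest, and define
\begin{equation}\label{d:Ik}
I_k(t,x)=\oint\!\cdots\!\oint e^{t(w_0+\dots+w_d-1)}\Delta(w)
\prod_{i=0}^d\Big(\frac{w_i}{\mu_i}\Big)^{z_i}\frac{q(w_i)^{k_i}}{\psi_i(w_i)}
\prod_{i\ne i_*}\frac{dw_i}{2\pi\ii\, w_i}.
\end{equation}
Here the $w_i$ with $i\neq i_*$ run over the unit circle, and $w_{i_*}$ is determined by $w_0\cdots w_d=\Pi$. Let $D_K$ be the sum of the $I_k$ over those $k\in\Lambda$ with $k^+=K$.

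\begin{theorem}\label{t:exact}
For all $d,n\ge1$, all rates and all $x\in A_n$, the probability $p_n(x)$ is given by \eqref{e:ratio} with
\[
G_n(x)=\int_0^\infty\sum_{K=0}^\infty D_K(t,x)\,dt .
\]
\end{theorem}

In the stable case this series cannot be integrated term by term, because each $D_K$ contains a polynomial in $t$. The next theorem sums these polynomials in closed form. Its statement uses
\[
\Phi(x,w)=\det\left[(w_j/\mu_i)^{z_i}\,(Q/\psi_i)(w_j)\right]_{i,j=0}^d .
\]

\begin{theorem}\label{t:series}
Let $X$ be stable. There are $\gamma>0$, $K_0$ and $n_0$, depending only on the rates, such that the following holds for $n\ge n_0$ and $x\in A_n$.
\begin{enumerate}
\item[(a)] The equations $q(v_0)=\dots=q(v_d)$, $v_0\cdots v_d=\Pi$ have, up to relabelling, exactly one solution in distinct complex numbers with $|v_j-\mu_j|\le e^{-\gamma n}$ for all $j$. For this solution put
\[
\theta_n=1-\sum_jv_j,\qquad
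\alpha_n(x)=\frac{\Pi^{n-1}\,\Phi(x,v)\,\Delta(v)}{q(v_0)\,\prod_jq'(v_j)\,\sum_j\big(v_jq'(v_j)\big)^{-1}} .
\]
\item[(b)] Each $D_K(\cdot,x)$ is the sum of a polynomial and an exponentially decaying function. Let $b_K(x)$ be the integral of the latter over $(0,\infty)$. Then $\theta_n>0$ and
\begin{equation}\label{e:series}
G_n(x)=\frac{\alpha_n(x)}{\theta_n}+\sum_{K=0}^\infty b_K(x),\qquad |b_K(x)|\le e^{-\gamma n(K-K_0)} .
\end{equation}
\item[(c)] Let $G_n^K=\alpha_n/\theta_n+b_0+\dots+b_K$ and $p_n^K(x)=1-G_n^K(x)/G_n^K(0)$. For $K\ge K_0$ and $x\ne0$,
\[
\frac{|p_n^K(x)-p_n(x)|}{p_n(x)}\le e^{-\gamma n(K-K_0)} .
\]
\end{enumerate}
\end{theorem}

The approximation $p_n^K$ involves at most $(2K+1)^d$ of the integrals $I_k$, whatever the value of $n$. So for every $M$ a formula with a fixed number of terms has relative error at most $e^{-Mn}$ on all of $A_n\setminus\{0\}$.

Section \ref{s:two} proves Theorem \ref{t:two} by superposing harmonic functions of $Y$. The nodes and weights are chosen so that the defect on the boundary $x(1)=0$ vanishes everywhere except at the origin. Section \ref{s:exact} proves Theorem \ref{t:exact} by a reflection principle that handles the $d$ constraining boundaries and the exit boundary together. It adapts determinantal formulas for the exclusion process \cite{RS,DW,PP,BL}. Section \ref{s:conv} proves Theorem \ref{t:series}. Examples, earlier work and open questions are in Sections \ref{s:examples}--\ref{s:conclusion}.

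\section{Analysis of two tandem queues}\label{s:two}
In this section $d=2$, $a=n-x(1)-x(2)$, $b=x(2)$ and $f_\xi(x)=F(T_n(x),\xi)$. The three steps of $X$ send $(a,b)$ to $(a-1,b)$, $(a,b+1)$ and $(a+1,b-1)$.

\subsection{A family of harmonic functions}
\begin{proposition}\label{p:F}
For every $\xi\in\mathbb C$, the function $f_\xi$ vanishes on $\partial A_n$, and on $A_{n-1}$
\begin{equation}\label{e:defect}
Lf_\xi(x)=-1_{\{x(1)=0\}}\,\frac{H_nh_{a-1}-H_{n+1}h_{a-2}}{(\mu_1\mu_2)^a\mu_1^{b}} .
\end{equation}
\end{proposition}
\begin{proof}
The first claim follows from $h_{-1}=h_{-2}=0$. Both sides of \eqref{e:defect} are polynomials in $\xi$, so we may assume that the roots $w_0,w_1,w_2$ of $w^3-w^2+\xi w-\Pi$ are distinct. The $h_k$ are the complete symmetric polynomials in these roots. Let $V=(w_0-w_1)(w_0-w_2)(w_1-w_2)$. By the Jacobi--Trudi identity, the determinant with rows $(w_j^{u})_j$, $(w_j^{s})_j$, $(1)_j$ equals $V(h_{u-2}h_{s-1}-h_{u-1}h_{s-2})$ for $u,s\ge0$. Hence
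\begin{equation}\label{e:Fdet}
F=\frac1V\det\begin{pmatrix}(w_j/\mu_1)^b(w_j-\mu_2)\\ 1\\ (\lambda/w_j)^a\end{pmatrix}_{j=0,1,2},
\end{equation}
as one sees by multiplying column $j$ by $w_j^a$. Denote the right side by $F[a,b]$ for all integers $a,b$.

The terms of the determinant are $\pm(\lambda/w_i)^a(w_j/\mu_1)^b(w_j-\mu_2)$ with $\{i,j,k\}=\{0,1,2\}$. The three steps multiply such a term by $w_i/\lambda$, $w_j/\mu_1$ and $w_k/\mu_2$. Since $w_0+w_1+w_2=1$, the function $F$ is harmonic for the unconstrained walk.

In $F[a+1,-1]-F[a,0]$ the corresponding term is $\pm(\lambda/w_i)^a(w_j-\mu_2)(w_k-\mu_2)/\mu_2$. These terms cancel in pairs under $j\leftrightarrow k$. So suppressing the third step at $b=0$ has no effect.

Suppressing the second step at $x(1)=0$, where $a+b=n$, leaves $Lf_\xi(x)=-\mu_1(F[a,b+1]-F[a,b])$. By \eqref{d:F} and the definition of $H_k$, this is \eqref{e:defect}.
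\end{proof}

\begin{remark}\label{r:W}\em
The roots are $\lambda,\mu_1,\mu_2$ when $\xi=\xi_0:=\lambda\mu_1+\lambda\mu_2+\mu_1\mu_2$. Expanding \eqref{e:Fdet} gives $1-W^*(y)=(\mu_1-\lambda)(\mu_2-\lambda)F(y,\xi_0)$. The approximation of \cite{S18} therefore uses the single node $\xi_0$, where Theorem \ref{t:two} uses $\xi_1,\dots,\xi_r$.
\end{remark}

\subsection{Nodes and weights}
The recursion for $h_k$ gives
\[
\sum_kh_ks^k=\sum_{j\ge0}\frac{(-\xi s^2)^j}{(1-s-\Pi s^3)^{j+1}},\qquad
\sum_kH_ks^k=(1-\mu_1s)(1-\mu_2s)\sum_kh_ks^k .
\]
So $h_k$ and $H_k$ have degree $\lfloor k/2\rfloor$. The leading coefficient of $h_{2j}$ and of $H_{2j}$ is $(-1)^j$, and that of $H_{2j+1}$ is $(-1)^j(j+\lambda)$. In particular $H_k>0$ near $-\infty$.

\begin{lemma}\label{l:interlace}
The zeros of $H_nH_{n+1}$ are real and simple. In increasing order they belong alternately to $H_{n+1}$ and $H_n$, starting with $H_{n+1}$.
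\end{lemma}
\begin{proof}
Suppose that $H_n$ and $H_{n+1}$ have a common complex zero $\xi$. Then $f_\xi$ solves the homogeneous version of \eqref{e:linear} by Proposition \ref{p:F}, so $f_\xi=0$ on $A_n$. This is impossible, since $f_\xi(n-1,0)=1/(\mu_1\mu_2)$.

Consider the connected set consisting of all positive triples $(\lambda,\mu_1,\mu_2)$ with sum $1$ and the triple $(1,0,0)$. The degrees of $H_n$ and $H_{n+1}$ are constant on it, so their zeros move continuously. At $(1,0,0)$ we have the Chebyshev recursion $H_k=H_{k-1}-\xi H_{k-2}$ with $H_0=H_1=1$. The zeros of $H_k$ are then $1/(4\cos^2\frac{j\pi}{k+1})$, $1\le j\le k/2$, and the assertion holds.

The assertion is an open condition. It is also closed, because it could fail in a limit only if two neighbouring zeros merged, and this would give a common zero. It therefore holds on the whole set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
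By Lemma \ref{l:interlace}, $R'(\xi_j)$ has sign $(-1)^j$ and $\widetilde R(\xi_j)$ has sign $(-1)^{j+n}$. Thus $\omega_j=(-1)^n/(R'(\xi_j)\widetilde R(\xi_j))$. For either parity of $n$, and for $1\le a\le n$, it follows that
\[
\sum_j\omega_j\,(H_nh_{a-1}-H_{n+1}h_{a-2})(\xi_j)=-\sum_j\frac{h_{2r-2-(n-a)}(\xi_j)}{R'(\xi_j)} .
\]
By Lagrange interpolation, the last sum is the coefficient of $\xi^{r-1}$ in $h_{2r-2-(n-a)}$ divided by the leading coefficient of $R$. The right side is therefore $1$ for $a=n$ and $0$ for $a<n$. Proposition \ref{p:F} now shows that $(\mu_1\mu_2)^n\sum_j\omega_jf_{\xi_j}$ solves \eqref{e:linear}. It equals $G_n$, and \eqref{e:ratio} finishes the proof.
\end{proof}

\section{The exact formula in $d$ dimensions}\label{s:exact}
From now on we run $X$ at the epochs of a Poisson process of rate $1$. Then
\[
G_n(x)=\int_0^\infty D(t,x)\,dt,\qquad D(t,x):=\Pb_x(X(t)=0,\ \tau_n>t).
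\]
Let $Z(t)\in\Z^N$ start from $z=(z_0,\dots,z_d)$. Its coordinate $Z_0$ increases by one at each arrival, and $Z_i$ increases by one at each departure from queue $i$. The length of queue $i$ is $Z_{i-1}-Z_i$, and the total backlog is $Z_0-Z_d$. Before $\tau_n$ the process $Z$ lives in
\[
\mathcal A=\{z\in\Z^N: z_0\ge z_1\ge\dots\ge z_d>z_0-n\}.
\]

\subsection{Transition probabilities before overflow}
For $z,z'\in\Z^N$ define
\begin{equation}\label{d:kernel}
\mathcal K_t(z,z')=e^{-t}\prod_i\mu_i^{z'_i-z_i}\sum_{k\in\Lambda}
\det\left[\oint_{|w|=1}e^{tw}w^{z_i-z'_j}\frac{\psi_j(w)}{\psi_i(w)}\,q(w)^{k_i}\frac{dw}{2\pi\ii\, w}\right]_{i,j=0}^d .
\end{equation}
If $k_i\ge1$, then $q^{k_i}/\psi_i$ is a polynomial divisible by $w^{nk_i}$. Row $i$ then vanishes once $z_i+nk_i>\max_jz'_j$. So the sum is finite, and $\mathcal K_t$ is entire in $t$.

\begin{proposition}\label{p:kernel}
For $z,z'\in\mathcal A$ we have $\Pb_z(Z(t)=z',\tau_n>t)=\mathcal K_t(z,z')$. Moreover, $\mathcal K_t(z,z')=0$ whenever $z_0=z_d+n$.
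\end{proposition}
\begin{proof}
Fix $z'\in\mathcal A$ and write $u(z)=\mathcal K_t(z,z')$. Let $\mathbf e_0,\dots,\mathbf e_d$ be the unit vectors of $\Z^N$. Differentiating row by row gives
\begin{equation}\label{e:free}
\partial_tu(z)=\sum_i\mu_i\big(u(z+\mathbf e_i)-u(z)\big).
\end{equation}

\emph{Constraining boundaries.} The $i$th term of \eqref{e:free} is obtained by inserting the factor $w-\mu_i$ in row $i$. For $i\ge1$ this turns $1/\psi_i$ into $1/\psi_{i-1}$. If $z_{i-1}=z_i$, then exchanging $k_{i-1}$ and $k_i$ exchanges two rows, so this term vanishes.

\emph{Exit boundary.} If $z_0=z_d+n$, then $w^{z_0}q^{k_0}=w^{z_d}q^{k_0+1}/\psi_d$. The involution $(k_0,k_d)\mapsto(k_d-1,k_0+1)$ of $\Lambda$ exchanges rows $0$ and $d$, so $u(z)=0$.

Thus on $\mathcal A$ equation \eqref{e:free} is the backward equation of $Z$ killed at $\tau_n$. It determines all $t$-derivatives of $u$ at $t=0$ from the initial values. It remains to show that $\mathcal K_0(z,z')=1_{\{z=z'\}}$ for $z\in\mathcal A$.

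\emph{Initial condition.} Extend the indices to $\Z$ by $z_{i+N}=z_i-n$, $z'_{i+N}=z'_i-n$ and $\psi_{i+N}=Q\psi_i$. Let $\delta_i$ be the degree of the rational function $\psi_i$. Then $z_i$ is nonincreasing and $\delta_i$ is nondecreasing. Also $z'_i-\delta_i$ is strictly decreasing: $\delta_{i-1}=\delta_i$ only when $N$ divides $i$, and there $z'_{i-1}>z'_i$. Put
\[
M_{ij}=\oint_{|w|=1}w^{z_i-z'_j}\frac{\psi_j(w)}{\psi_i(w)}\frac{dw}{2\pi\ii\, w}=M_{i+N,j+N}.
\]
All poles lie inside the unit circle, and $\psi_j/\psi_i$ is a polynomial when $i\le j$. Hence
\begin{equation}\label{e:support}
M_{ij}\ne0\quad\Longrightarrow\quad z_i-\delta_i\ge z'_j-\delta_j,\ \text{ and }\ z_i\le z'_j\text{ if }i\le j .
\end{equation}

At $t=0$ the $(i,j)$ entry in \eqref{d:kernel} is $M_{i-Nk_i,j}$. So the sum of determinants is a sum of terms $\pm\prod_{j=0}^dM_{\sigma(j),j}$, one for each bijection $\sigma$ of $\Z$ with $\sigma(j+N)=\sigma(j)+N$ and $\sum_{j=0}^d(\sigma(j)-j)=0$. If $\sigma$ is not the identity, there is $j\in\Z$ with $\sigma(j)>j$ and $\sigma(j+1)\le j+1$. Then $\sigma(j+1)\le j+1\le\sigma(j)$. If the term of $\sigma$ were nonzero, \eqref{e:support} would give
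\[
z'_{j+1}\ge z_{\sigma(j+1)}\ge z_{\sigma(j)}\ge z'_j-\delta_j+\delta_{\sigma(j)}
>z'_{j+1}-\delta_{j+1}+\delta_{\sigma(j)}\ge z'_{j+1},
\]
a contradiction. Only the identity contributes, and $M_{jj}=1_{\{z_j=z'_j\}}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}
The system is empty exactly when $Z=(m,\dots,m)$ for some $m\ge0$. For such $z'$, column operations in \eqref{d:kernel} replace the monic polynomial $\psi_j$ by $w^j$. Hence
\begin{equation}\label{e:double}
D(t,x)=\sum_{m\ge0}\sum_{k\in\Lambda}I_{k,m},
\end{equation}
where, for every $k\in\Z^N$, we set
\begin{align}
I_{k,m}&=e^{-t}\Pi^m\det\left[\oint e^{tw}\Big(\frac w{\mu_i}\Big)^{z_i}\frac{q(w)^{k_i}}{\psi_i(w)}\,w^{j-m-1}\frac{dw}{2\pi\ii}\right]_{i,j=0}^d\label{d:Ikm}\\
&=e^{-t}\Pi^m\oint\!\cdots\!\oint\Delta(w)\prod_{i=0}^de^{tw_i}\Big(\frac{w_i}{\mu_i}\Big)^{z_i}\frac{q(w_i)^{k_i}}{\psi_i(w_i)}\frac{dw_i}{2\pi\ii\, w_i^{m+1}} .\label{e:Ikm2}
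\end{align}
The contours are circles about $0$ of any radius $s\ge1$.

The double sum \eqref{e:double} converges absolutely. Indeed, its terms vanish unless $n\max_ik_i\le m$, which forces $k^+\le Nm$. On $|w|=s$ we have $C^{-1}\le|q(w)|/s^{n+d}\le C$ with $C$ independent of $s$. Since $\sum_ik_i=0$, this gives $|I_{k,m}|\le C'(s,t,n)\,C^{2Nm}s^{-Nm}$, which is summable for large $s$.

For $k\in\Lambda$ either $k_{i_*}\ge1$, or $k=0$ and $i_*=0$. In both cases $q^{k_{i_*}}/\psi_{i_*}$ is a polynomial. So the $w_{i_*}$-integral in \eqref{e:Ikm2} extracts the $m$th Taylor coefficient of an entire function. Summing over $m$ evaluates that function at $\Pi/\prod_{i\ne i_*}w_i$. Thus $\sum_mI_{k,m}=I_k$ and $D=\sum_KD_K$. \qed

\section{Convergence to every exponential order}\label{s:conv}
In this section $X$ is stable. Let $\mu_*=\min_{l\ge1}\mu_l$ and fix $r_*\in(\lambda,\mu_*)$. The index $l$ runs over $1,\dots,d$. All constants, and the meaning of ``large $n$'', depend only on the rates and on finitely many radii chosen in terms of them. We write $[c^K]$ for a Taylor coefficient at $c=0$.

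\subsection{The zeros of $q-c$}
For $r>0$ with $r\notin\{\mu_1,\dots,\mu_d\}$ put $\kappa(r)=\frac12\min_{|w|=r}|q(w)|$. This is a positive constant times $r^n$.

\begin{lemma}\label{l:zeros}
There is $\eta>0$ such that, for large $n$ and $|c|\le\kappa(r)$, the zeros of $q-c$ in $|w|\ge r$ can be listed, with multiplicity, as $\{v_l(c):\mu_l>r\}$, where $|v_l(c)-\mu_l|<e^{-\eta n}$. If $c\neq0$, then $|q'(v_l(c))|\ge|c|$. In particular these zeros are then simple.
\end{lemma}
\begin{proof}
By Rouch\'e's theorem on $|w|=r$, the number of these zeros is $\#\{l:\mu_l>r\}$. Choose $\eta$ so that $\mu_le^{-\eta d}>r$ whenever $\mu_l>r$. For such $l$ and large $n$, on the circle $|w-\mu_l|=e^{-\eta n}$ we have $|q(w)|\ge C^{-1}\mu_l^ne^{-\eta dn}>\kappa(r)$. So this circle encloses as many zeros of $q-c$ as of $q$, and all the zeros are accounted for.

At a zero $v$ near $\mu_l$,
\[
\frac{q'(v)}{c}=\frac nv+\sum_{l'}\frac1{v-\mu_{l'}} .
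\]
The terms with $\mu_{l'}=\mu_l$ are equal to each other and have modulus at least $e^{\eta n}$. The remaining terms are $O(n)$.
\end{proof}

If $r<\mu_*$, all of $v_1(c),\dots,v_d(c)$ are defined. In that case put $\beta(c)=\prod_lv_l$, $\sigma(c)=\sum_lv_l$ and
\[
\Psi(w,c)=(\Phi\Delta)(w,v_1,\dots,v_d)\prod_l\frac{v_l^n}{q'(v_l)},
\]
where the dependence of $\Phi$ on $x$ is suppressed. These functions are analytic in $c$ on $|c|\le\kappa(r)$. For $\beta$ and $\sigma$ this follows from the argument principle. For $\Psi$, note that $\Phi\Delta$ is symmetric and vanishes when two arguments agree, so that
\[
\Psi(w,c)=\frac1{d!}\oint\!\cdots\!\oint(\Phi\Delta)(w,u_1,\dots,u_d)\prod_l\frac{u_l^n\,du_l}{2\pi\ii\,(q(u_l)-c)},
\]
with each $u_l$ running over the boundary of the annulus $r<|u|<2$. This formula also defines $\Psi$ at $c=0$. The function $\Psi$ is a polynomial in $w$, and the germs of $\beta,\sigma,\Psi$ at $c=0$ do not depend on $r$. Define
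\[
v_0(c)=\frac{\Pi}{\beta(c)},\quad \chi(c)=q(v_0(c)),\quad \theta(c)=1-v_0(c)-\sigma(c),\quad
U(c)=\frac{\Psi(v_0(c),c)}{\beta(c)\,Q(v_0(c))} .
\]
Then $v_0(c)=\lambda+O(e^{-\eta n})$ and $\theta(0)=0$. Therefore
\begin{equation}\label{d:PK}
\mathcal P_K(t,x)=[c^K]\left\{U(c)\,\chi(c)^K\,e^{-t\theta(c)}\right\}
\end{equation}
is a polynomial in $t$ of degree at most $K$. We will show that it is the polynomial part of $D_K$.

\subsection{Choice of contours}
For $t,m\ge0$ let $\ell(u)=tu-m\log u$, so that $|e^{tw}w^{-m}|\le e^{\ell(|w|)}$. Call $(r_1,r_2)$ a \emph{pair} if $0<r_2<r_1$ and $r_1\notin\{\mu_1,\dots,\mu_d\}$. For a pair and a set $J\subset\{1,\dots,d\}$ put
\[
\mathcal E_J=(|J|+1)\max\{\ell(r_1),\ell(r_2)\}-\ell(\lambda)-\sum_{l\in J}\ell(\mu_l).
\]

\begin{lemma}\label{l:radii}
There are $\delta>0$ and a finite family of pairs with the following properties for all $t,m\ge0$.
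\begin{enumerate}
\item[(i)] If $m\le r_*t$, some pair has $r_1<\mu_*$ and $\mathcal E_J\le-2\delta(t+m)$ for all $J\ne\emptyset$.
\item[(ii)] If $m\ge r_*t$, some pair has $\mathcal E_J\le-2\delta(t+m)$ for all $J$.
\item[(iii)] If $m\ge r_*t$, some pair has $r_1<\mu_*$ and $\mathcal E_\emptyset\le-2\delta(t+m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By homogeneity assume $t+m=1$. By continuity and compactness it is enough to find, for each $(t,m)$, one radius $r=r_1=r_2$ that makes the relevant $\mathcal E_J$ strictly negative, with $r<\mu_*$ in (i) and (iii). Such a radius can be perturbed to a pair that works in a neighbourhood of $(t,m)$.

If $t,m>0$, the function $\ell$ has its strict minimum at $r=m/t$. This radius works in (i) because $\lambda\ne\mu_l$ for every $l$, and in (ii) because $r\ne\lambda$. If $m=0$, then $\ell$ is strictly increasing and we take $r<\lambda$. If $t=0$, then $\ell$ is strictly decreasing and in (ii) we take $r=1$. In (iii), $\ell$ is strictly decreasing on $(0,r_*]$ and we take $r=r_*$.
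\end{proof}

\subsection{The main estimate}
\begin{proposition}\label{p:main}
There are $C,\gamma>0$ such that for large $n$ and all $x\in A_n$, $K\ge0$, $t\ge0$,
\[
|D_K(t,x)-\mathcal P_K(t,x)|\le C^ne^{-\gamma nK}e^{-\delta t}.
\]
\end{proposition}
\begin{proof}
Let $D_{K,m}$ be the sum of $I_{k,m}$ over $k^+=k^-=K$, so that $D_K=\sum_mD_{K,m}$. Fix $t$, $m$ and a pair from Lemma \ref{l:radii}. Let $c_1,c_2$ range over the circles
\[
|c_1|=\kappa(r_1),\qquad |c_2|=2\max_{|w|=r_2}|q(w)| .
\]
Since the family of pairs is finite, there is $\gamma>0$ with $|c_2/c_1|\le C(r_2/r_1)^n\le e^{-\gamma n}$ for large $n$. For a function $f(c_1,c_2)$ let $\langle f\rangle_K$ be the average of $(c_2/c_1)^Kf$ over the two circles. Then
\begin{equation}\label{e:cauchy}
|\langle f\rangle_K|\le e^{-\gamma nK}\sup|f| .
\end{equation}

\emph{Step 1: a generating function.} Let
\[
\mathcal D=\sum_{k\in\Z^N}I_{k,m}\,c_1^{k^-}c_2^{-k^+}.
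\]
We sum the series row by row in \eqref{d:Ikm}, writing $q^{k_i}/\psi_i=(Q/\psi_i)\,w^nq^{k_i-1}$.

For $k_i\le0$ we integrate over a circle so large that $|q|>|c_1|$ on it. The geometric series gives $w^n/(q-c_1)$. We then shrink the circle to $|w|=r_1$ and collect the residues at the points $v_l=v_l(c_1)$. For $k_i\ge1$ the integrand has no pole other than $0$, so we integrate over $|w|=r_2$. The geometric series gives $w^n/(c_2-q)$.

Both series converge absolutely and uniformly, so $D_{K,m}=\langle\mathcal D\rangle_K$. The result is
\[
\mathcal D=e^{-t}\Pi^m\det\left[\int(w/\mu_i)^{z_i}(Q/\psi_i)(w)\;w^j\,e^{tw}w^{-m-1}\,\nu(dw)\right]_{i,j=0}^d ,
\]
where $\nu$ is the complex measure
\[
\nu=\nu_0+\sum_{l:\,\mu_l>r_1}\frac{v_l^n}{q'(v_l)}\,\delta_{v_l},\qquad
\nu_0=\frac{w^n\,dw}{2\pi\ii\,(q-c_1)}\bigg|_{|w|=r_1}+\frac{w^n\,dw}{2\pi\ii\,(c_2-q)}\bigg|_{|w|=r_2}.
\]
The total variation of $\nu_0$ is at most $C$. By Lemma \ref{l:zeros} each atom has mass at most $C^n$ in modulus.

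\emph{Step 2: each atom is used at most once.} Andr\'eief's identity, the integral form of the Cauchy--Binet formula, gives
\[
\mathcal D=\frac{e^{-t}\Pi^m}{N!}\int\Phi(x,w)\,\Delta(w)\prod_{j=0}^de^{tw_j}w_j^{-m-1}\,\nu(dw_j).
\]
The integrand vanishes when two variables occupy the same atom. So $\mathcal D=\sum_J\mathcal D_J$, where in $\mathcal D_J$ exactly the atoms $v_l$ with $l\notin J$ are occupied, and the other $|J|+1$ variables are integrated against $\nu_0$. The sum is over the sets $J$ that contain $\{l:\mu_l<r_1\}$.

Since $0\le z_i\le n$, we have $|\Phi\Delta|\le C^n$ on the support of $\nu^{\otimes N}$. Moreover,
\[
e^{-t}\Pi^m=\exp\Big(-\ell(\lambda)-\sum_l\ell(\mu_l)\Big),\qquad
\ell(|v_l|)\le\ell(\mu_l)+Ce^{-\eta n}(t+m).
\]
Hence for large $n$,
\begin{equation}\label{e:DJ}
|\mathcal D_J|\le C^n\exp\big(\mathcal E_J+\delta(t+m)\big).
\end{equation}

\emph{Step 3: the term with all atoms occupied.} Suppose $r_1<\mu_*$. Then
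\[
\mathcal D_\emptyset=\frac{e^{t(\sigma(c_1)-1)}}{\beta(c_1)}\,v_0(c_1)^m\int\Psi(w,c_1)\,e^{tw}w^{-m-1}\,\nu_0(dw).
\]
The part of the integral over $|w|=r_1$ is analytic in $c_1$ on the closed disc and does not involve $c_2$. It contributes to $\langle\mathcal D_\emptyset\rangle_K$ only for $K=0$, through its value at $c_1=0$, where $w^n/(q-c_1)=1/Q$. On $|w|=r_2$ we have $w^n/(c_2-q)=\sum_{K\ge1}c_2^{-K}q^K/Q$. Since $1/Q$ is analytic in $|w|<\mu_*$, we obtain for every $K\ge0$
\[
\mathcal P_{K,m}:=\langle\mathcal D_\emptyset\rangle_K
=[c^K]\left\{\frac{e^{t(\sigma(c)-1)}}{\beta(c)}\,v_0(c)^m\,[w^m]\Big(\frac{q(w)^K}{Q(w)}\Psi(w,c)\,e^{tw}\Big)\right\}.
\]
The right side does not depend on the pair. For small $c$ we have $|v_0(c)|\le r_*<\mu_*$. So the sum over $m$ converges uniformly and substitutes $w=v_0(c)$. Comparing with \eqref{d:PK} gives $\sum_m\mathcal P_{K,m}=\mathcal P_K$.

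\emph{Step 4: summation.} If $m\le r_*t$, use the pair of Lemma \ref{l:radii}(i). For it, $D_{K,m}-\mathcal P_{K,m}=\langle\sum_{J\ne\emptyset}\mathcal D_J\rangle_K$. If $m>r_*t$, bound $D_{K,m}$ with the pair of (ii) and $\mathcal P_{K,m}$ with the pair of (iii). In both cases \eqref{e:cauchy} and \eqref{e:DJ} give
\[
|D_{K,m}-\mathcal P_{K,m}|\le C^ne^{-\gamma nK}e^{-\delta(t+m)} .
\]
Summing over $m\ge0$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{t:series}}
We work on the disc $|c|\le\kappa(r_*)$, and decrease $\gamma$ if necessary so that $\gamma<\eta$.

(a) On this disc $|\chi(c)|\le C\lambda^n\le\kappa(r_*)/2$ for large $n$. By Rouch\'e's theorem, $c-\chi(c)$ has exactly one zero $c_n$ there, and it is simple. It is real because $\chi$ has real Taylor coefficients. It is nonzero because $\chi(0)=q(\lambda)\ne0$. By Lemma \ref{l:zeros}, the numbers $v_j=v_j(c_n)$, $0\le j\le d$, are distinct and have the properties in (a).

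Conversely, for any solution as in (a), the common value $c=q(v_0)$ is $O(\lambda^n)$. Then $v_1,\dots,v_d$ are the $d$ zeros of Lemma \ref{l:zeros}, so $c=\chi(c)$ and $c=c_n$.

(b) Write \eqref{d:PK} as a Cauchy integral over $|c|=\kappa(r_*)$ and sum the geometric series in $\chi(c)/c$. This gives
\[
\sum_{K\ge0}\mathcal P_K(t,x)=\oint\frac{U(c)\,e^{-t\theta(c)}}{c-\chi(c)}\,\frac{dc}{2\pi\ii}
=\frac{U(c_n)}{1-\chi'(c_n)}\,e^{-t\theta_n}.
\]
We have $q'(v_0)\ne0$, because $q'(v_0)/q(v_0)=n/v_0+O(1)$. From $v_l'(c)=1/q'(v_l)$ and $v_0=\Pi/\prod_lv_l$ we get
\[
1-\chi'(c_n)=v_0q'(v_0)\sum_{j=0}^d\frac1{v_jq'(v_j)} .
\]
Substituting this and $1/Q(v_0)=v_0^n/q(v_0)$ shows that $U(c_n)/(1-\chi'(c_n))=\alpha_n(x)$. Therefore
\begin{equation}\label{e:resummed}
D(t,x)=\alpha_n(x)\,e^{-t\theta_n}+\sum_{K\ge0}\big(D_K(t,x)-\mathcal P_K(t,x)\big).
\end{equation}

By Proposition \ref{p:main} the last sum tends to $0$ as $t\to\infty$, and so does $D(t,0)$. Also $\alpha_n(0)\ne0$, because $\Phi(0,v)=\pm\Delta(v)\ne0$. Hence the real number $\theta_n$ is positive. Proposition \ref{p:main} allows us to integrate \eqref{e:resummed} term by term. This yields the expansion in \eqref{e:series}, with
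\[
b_K(x)=\int_0^\infty\big(D_K(t,x)-\mathcal P_K(t,x)\big)\,dt,\qquad |b_K(x)|\le C_1^ne^{-\gamma nK}
\]
for a constant $C_1\ge1$. Choose $K_0$ so that $e^{\gamma K_0}\ge8C_1/\lambda$. The bound in \eqref{e:series} follows.

(c) For large $n$ and $K\ge K_0$,
\[
\epsilon:=\max_{A_n}|G_n^K-G_n|\le2C_1^ne^{-\gamma nK}\le\tfrac14 .
\]
Since $G_n(0)\ge1$ and $0\le G_n(x)\le G_n(0)$, we get $|p_n^K(x)-p_n(x)|\le4\epsilon$. From any $x\ne0$, at most $n$ consecutive arrivals cause an overflow, so $p_n(x)\ge\lambda^n$. The relative error is therefore at most $8(C_1/\lambda)^ne^{-\gamma nK}\le e^{-\gamma n(K-K_0)}$. \qed

\section{Numerical Examples}\label{s:examples}
Let $d=2$. For $n=2$, Theorem \ref{t:two} has the single node $\xi_1=(\lambda+\mu_1)(\lambda+\mu_2)$. It gives
\[
1-p_2(0,1)=\frac{\mu_2}{\lambda+\mu_2},\qquad 1-p_2(1,0)=\frac{\mu_1\mu_2}{(\lambda+\mu_1)(\lambda+\mu_2)},
\]
in agreement with a direct computation.

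For $n=3$ and $\lambda=\mu_1=\mu_2=1/3$, the nodes are $(8\pm2\sqrt6)/9$. The formula gives the following values, which satisfy \eqref{e:linear}.
\begin{center}
\begin{tabular}{c|cccccc}
$x$&$(0,0)$&$(1,0)$&$(0,1)$&$(2,0)$&$(1,1)$&$(0,2)$\\\hline
$\frac{23}{3}G_3(x)$&36&13&22&4&8&11
\end{tabular}
\end{center}

As an informal check on \eqref{e:series}, take the parameters $\lambda=0.1$, $\mu_1=0.4$, $\mu_2=0.5$, $n=60$ of \cite[Section 5]{S18}. By \eqref{e:linear}, $p_n(1,0)=1/(\lambda G_n(0))$. Linearizing the equations in Theorem \ref{t:series}(a) gives $\theta_n\approx0.9\rho_1^n-0.96\rho_2^n$ and $\alpha_n(0)\approx0.6$. Keeping only the first term of \eqref{e:series}, we find
\[
p_{60}(1,0)\approx15\rho_1^{60}-16\rho_2^{60}\approx1.1285\cdot10^{-35}.
\]
This matches every digit of the value obtained in \cite{S18} by solving the linear system. At the same point $W^*$ equals $1.2037\cdot10^{-35}$.

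\section{Literature Review}\label{s:review}
The exponential decay rate of $p_n$ is computed in \cite{GK,IR}. Importance sampling for $p_n$ is studied in \cite{PW,DSW,Bl}, and sharp asymptotics for the overflow of a single node in \cite{McD}.

The closest works on $p_n$ are \cite{S18,S25}. Their method was carried over to parallel queues in \cite{US} and to Markov modulated walks in \cite{KS}. The idea of superposing harmonic functions of the limit walk comes from \cite{S18}. The points $(\lambda/w_i,w_j/\mu_1)$ in Section \ref{s:two} lie on the characteristic surface of that paper, and $F(\cdot,\xi)$ is a combination of three of the harmonic functions that it builds from conjugate points. What Theorem \ref{t:two} adds is a finite choice of nodes and weights for which the omitted boundary condition holds exactly.

The counting process $Z$ is a totally asymmetric exclusion process with particle-dependent rates. Sch\"utz \cite{Sch} found determinantal transition probabilities for equal rates, and R\'akos and Sch\"utz \cite{RS} for unequal ones. The term $k=0$ of \eqref{d:kernel} is the formula of \cite{RS}. Dieker and Warren \cite{DW} used it to study tandem queues with unlimited buffers, in particular the probability that the system is empty at time $t$.

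For exclusion on a ring, sums of determinants over winding numbers appear in Priezzhev \cite{Pr} and, with particle-dependent rates, in Poghosyan and Priezzhev \cite{PP}. Baik and Liu \cite{BL} express the transition probabilities on a ring through the roots of a single Bethe equation, the counterpart of our $q(w)=c$. Proposition \ref{p:kernel} adapts these ideas, and the reflection principle of Gessel and Zeilberger \cite{GZ}, to a domain with one absorbing wall and $d$ reflecting ones. We are not aware of an earlier exact formula for $p_n$ with $d\ge2$ and general $n$, or of an expansion like \eqref{e:series}.

\section{Conclusion}\label{s:conclusion}
Theorems \ref{t:two} and \ref{t:exact} determine $p_n(x)$ for every tandem network, buffer size and initial point. Proposition \ref{p:kernel} also determines the joint law of the time and position of the first overflow, since overflow occurs at rate $\lambda$ from each state with backlog $n-1$.

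Three questions remain. First, the constants in Theorem \ref{t:series} come from a compactness argument. We have not found the best $\gamma$, and we make no claim about the accuracy of the truncations with $K\le K_0$. Second, for $d\ge3$ our exact formula is a series, and we do not know a finite formula with real nodes and positive weights like that of Theorem \ref{t:two}. Third, the cancellations in Proposition \ref{p:kernel} depend on the tandem routing and on the shared buffer, so the method does not cover general Jackson networks or separate buffers.

\end{document}
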